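\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{{\mathcal C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{{\lambda}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\x}{{\bf x}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Example}[Proposition]{Example}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Height bounds by projection from a point]%
{Height bounds for coverings of elliptic curves by projection from a point}
\author{Claude}
\date{Autonomous unpublished manuscript}


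\begin{abstract}
We give a short proof of the height bounds of Fisher and Sills for $2$-,
$3$- and $4$-coverings of elliptic curves. Projecting from a point leads
to a closed formula for its contribution at a finite place. Bounding this
contribution then comes down to an elementary property of the discriminant
of a binary quartic. The proof treats all residue characteristics alike,
needs no computer algebra, and shows that the local bounds are attained.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CC$ be a smooth genus one curve over a number field, given by a
binary quartic, a ternary cubic or a pair of quadrics. Let $n=2,3$ or $4$ be
its degree, $\Delta$ the discriminant of its equations, and
$\pi:\CC\to E$ the covering map to its Jacobian. The difference of heights
$2n\,h(P)-h_E(\pi P)$ is bounded, and explicit bounds tell us how far to
search on $\CC$ for a point of given height on $E$.

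Such bounds were found by Fisher and Sills \cite{FS}, extending work of
Siksek \cite{Siksek} on the duplication map. They write the $x$-coordinate
of $\pi$ as a ratio $G_n/F_n$ of forms of degree $2n$. At a finite place
$v$ where the equations are integral, a point $P$ with coprime integral
co-ordinates contributes through its {\em Tamagawa distance}
\begin{equation}
\label{alpha}
\alpha(P)=\tfrac12\min\bigl(v(F_n(P)),\,v(G_n(P))\bigr).
\end{equation}
Their main result is made up of the following statements
\cite[Theorems 3.8, 4.13 and 4.1]{FS}.
\begin{itemize}
\item On a possibly singular model, the common zeros of $F_n$ and $G_n$
are the singular points and the components of degree at most $n-2$.
\item We have $\alpha(P)\le\frac12v(\Delta)$, $v(\Delta)$, $2v(\Delta)$
for $n=2,3,4$. If $v(\Delta)=1$ then local points exist and all have
$\alpha(P)=0$.
\item The difference of heights lies between two sums of local terms,
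to which the primes of good reduction contribute nothing.
\end{itemize}
We prove all three, as Theorems~\ref{thm:geom}, \ref{thm:bound}
and~\ref{thm:heights}.

The only previous proof we know is the original one. It works out how the
formulae for $F_n$ and $G_n$ change under transformations, and uses this to
compute Tamagawa distances by three recursive algorithms, with three
subalgorithms for lines and conics. The bounds come from counting the steps
taken, with the help of an ideal membership checked in Magma and an identity
for $\Delta$ in terms of minors. Solubility when $v(\Delta)=1$ is deduced
from Tate's algorithm, the cohomology of N\'eron models and the theory of
minimisation.

We replace all this by a formula. One integral change of co-ordinates,
adapted to $P$, singles out five coefficients $\la,\mu,\beta,p,s$ of the
equations (some are taken to be $1$ if $n<4$), and we show that
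\[ \alpha(P)=v(\la^5\mu^4\beta^2)+\min\bigl(v(p),v(\la\beta s)\bigr)
\quad\text{ and }\quad \Delta\in\la^3\mu^2\beta^2(p,s)^2 . \]
The point is that $G_n$ enters (\ref{alpha}) only through the denominator of
$\pi P$, and this denominator is unchanged when we project from $P$ to a
binary quartic. We therefore never need a formula for $G_3$ or $G_4$.
Section~\ref{sec:cov} treats $\alpha(P)$, and Section~\ref{sec:ht} treats
$\Delta$ and deduces the bounds. In Section~\ref{sec:ex} we confirm the
suggestion in \cite{FS} that the bounds on $\alpha(P)$ are best possible.
The practical questions also addressed in \cite{FS}, such as how to list all
values of $\alpha$ efficiently, are not our subject.

Several ingredients are borrowed. Cremona, Fisher and Stoll
\cite[Section 3]{CFS} used projection from a point, and the fact that it
preserves integrality and the discriminant, to prove their minimisation
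theorem. Evaluating $F_n$ after moving $P$ to a co-ordinate point is how the
first statement above is approached in \cite{FS}; we do this over a valuation
ring instead of a field. For $n=2$ our proof of the inequality is essentially
theirs. Discriminants of valuation one have been studied for all
hypersurfaces by Poonen and Stoll \cite{PS}, and for genus one curves of
degree $5$ by Fisher and Sadek \cite{FSa}, but we do not use their results.

\subsection{Genus one models}
\label{sec:models}

A {\em genus one model} $\Phi$ of degree $n=2,3,4$ is respectively an equation
\[ y^2+f(x_1,x_2)\,y=g(x_1,x_2), \]
with $f$ and $g$ forms of degrees $2$ and $4$, a cubic form $U(x_1,x_2,x_3)$,
or a pair of quadratic forms $Q_1,Q_2$ in $x_1,\ldots,x_4$. In every degree
we abbreviate the last two variables as $(x,z)=(x_{n-1},x_n)$. We write
$f=\sum f_ix^{2-i}z^i$ and $g=\sum g_ix^{4-i}z^i$. The scheme defined by
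$\Phi$ is $\CC_\Phi$, and a point on it is {\em singular} if the Jacobian
matrix of the equations drops rank there.

Two models over a ring $R$ are {\em $R$-equivalent} if they differ by a
substitution in $\GL_n(R)$ for the $x_i$, an invertible $R$-linear change of
the equations and, when $n=2$, a substitution $y\leftarrow uy+r(x,z)$ with
$u\in R^\times$ and $r$ a quadratic form over $R$. We use the following
standard facts; see \cite[Section 2]{CFS} and
\cite[Sections 2, 4 and 5]{g1inv}.
\begin{enumerate}
\item[(a)] The discriminant $\Delta(\Phi)$ is an integer polynomial in the
coefficients of $\Phi$, and an $R$-equivalence multiplies it by a unit. For
$n=2$ it is $16$ times the discriminant of the quartic $\frac14f^2+g$. Over a
field, $\CC_\Phi$ is a smooth curve of genus one if and only if
$\Delta(\Phi)\ne0$. We then call $\Phi$ {\em non-singular}.
\item[(b)] There is a Weierstrass equation $E_\Phi$ of discriminant
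$\Delta(\Phi)$ whose coefficients, the $a$-invariants, are integer polynomials
in those of $\Phi$. For non-singular $\Phi$ it defines the Jacobian of
$\CC_\Phi$.
\item[(c)] For non-singular $\Phi$, let $\omega_\Phi$ be the differential
given on $z=1$ by
\[ \frac{dx}{2y+f},\qquad \frac{dx}{\partial U/\partial x_1},\qquad
\frac{dx}{\partial(Q_1,Q_2)/\partial(x_1,x_2)} \]
for $n=2,3,4$. Over an algebraic closure, $(\CC_\Phi,\omega_\Phi)$ is
isomorphic to $E_\Phi$ with its usual invariant differential. In particular
this pair determines $\Delta(\Phi)$.
\end{enumerate}

\section{Covering maps}
\label{sec:cov}

Let $\OO$ be a discrete valuation ring with uniformiser $\varpi$, normalised
valuation $v$, residue field $k$, and field of fractions $K$ of
characteristic $0$. We always scale a $K$-point so that
$\x=(x_1,\ldots,x_n)^T$ is a primitive vector in $\OO^n$.

\subsection{The classical formulae}

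Let $\Phi$ be a non-singular model over $K$, and $D_\Phi$ the pull-back of a
hyperplane under $\CC_\Phi\to\PP^{n-1}$. The covering map
\[ \pi:\CC_\Phi\to\Pic^0(\CC_\Phi)\cong E_\Phi\,;\qquad P\mapsto[nP-D_\Phi] \]
has degree $n^2$. We write $\xi$ for the $x$-coordinate on a Weierstrass
equation. Classical invariant theory \cite{AKM3P} gives
$\xi\circ\pi=G_n/F_n$, where $F_n$ and $G_n$ are forms of degree $2n$ in $\x$
that depend polynomially on $\Phi$. We scale them as in \cite{FS}, so that on
$\CC_\Phi$
\[ F_2=f^2+4g,\qquad
F_3=\Bigl(\tfrac18\det\frac{\partial^2U}{\partial x_i\partial x_j}\Bigr)^2,
\qquad F_4=\det(T_1A-T_2B). \]
Here $A$ and $B$ are the Hessian matrices of $Q_1$ and $Q_2$, and
\[ T_1=-\tfrac12\,\x^TA\adj(B)A\,\x,\qquad
   T_2=-\tfrac12\,\x^TB\adj(A)B\,\x. \]
The only numerator we need is
$G_2=\frac1{144}(F_{xz}^2-F_{xx}F_{zz})-\frac1{12}b_2F$, where $F=F_2$ and
$b_2=f_1^2-4f_0f_2+4g_2$. If $g_0=0$ then
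\begin{equation}
\label{FG2}
F_2(1,0)=f_0^2,\qquad G_2(1,0)=g_1^2+f_0f_1g_1-f_0^2g_2 .
\end{equation}

When $F_n(P)\ne0$ the definition (\ref{alpha}) may be written
\begin{equation}
\label{split}
2\alpha(P)=v(F_n(P))+\min\bigl(0,v(\xi(\pi P))\bigr).
\end{equation}
The next two lemmas allow us to compute each term on a model of our choosing.

\begin{Lemma}
\label{lem:cov}
For $P\in\CC_\Phi(K)$ the valuation $v(F_n(P))$ is unchanged when an
$\OO$-equivalence is applied to $\Phi$ and $P$.
\end{Lemma}

\begin{proof}
This is the classical covariance of $F_n$. It is evident from the formulae,
except for the operation $A\leftarrow A+tB$ when $n=4$. Since
$\x^TA\x=\x^TB\x=0$ this operation fixes $T_1$, and writing $tB=(A+tB)-A$ gives
\[ t^2\,\x^TB\adj(A+tB)B\,\x=\x^TA\adj(A+tB)A\,\x . \]
The right hand side has degree at most $3$ in $t$, and the coefficient of
$t^3$ is $-2T_1$. So $T_2$ becomes $T_2+tT_1$, and $T_1A-T_2B$ is unchanged.
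\end{proof}

\begin{Lemma}
\label{lem:weier}
Let $\xi$ and $\xi'$ come from two Weierstrass equations over $\OO$ for the
same elliptic curve, whose discriminants have equal valuation. Then
$\min(0,v(\xi))=\min(0,v(\xi'))$ at every non-zero $K$-point.
\end{Lemma}

\begin{proof}
We follow \cite[Proposition VII.1.3]{Sil}. We have $\xi=u^2\xi'+r$, and $u$ is
a unit since $u^{12}$ is the ratio of the discriminants. It is enough to show
that $r\in\OO$. If not, then dividing the usual transformation rules
\begin{align*}
u^6b_6'&=b_6+2rb_4+r^2b_2+4r^3,\\
u^8b_8'&=b_8+3rb_6+3r^2b_4+r^3b_2+3r^4
\end{align*}
by $r^2$ and $r^3$ shows that $4r$ and $3r$ lie in $\OO$, which is absurd.
\end{proof}

\subsection{Projection from a point}

Let $P_0=(1:0:\ldots:0)$, with $y=0$ if $n=2$.

\begin{Definition}
A model is {\em standard} if it has the shape
\[ \begin{array}{l@{\qquad}l}
n=2 & y^2+fy=zc,\\[2pt]
n=3 & U=\beta x_1^2z-x_1f-c,\\[2pt]
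n=4 & Q_1=\la x_1z+x_2L_1+q_1,\quad Q_2=x_1M+\beta x_2^2+x_2L_2+q_2,
\end{array} \]
where $\la,\beta$ are scalars and the remaining letters are forms in $(x,z)$:
$L_1,L_2,M$ are linear, $f,q_1,q_2$ are quadratic and $c$ is cubic. Its
{\em parameters} are
\[ (\la,\mu,\beta,p,s)=\left\{\begin{array}{ll}
(1,\,1,\,1,\,f(1,0),\,c(1,0)) & \text{if } n=2,\\[2pt]
(1,\,1,\,\beta,\,f(1,0),\,c(1,0)) & \text{if } n=3,\\[2pt]
(\la,\,M(1,0),\,\beta,\,L_1(1,0),\,q_1(1,0)) & \text{if } n=4.
\end{array}\right. \]
\end{Definition}

\begin{Lemma}
\label{lem:std}
Let $\Phi$ be a model over $\OO$ and $P\in\CC_\Phi(K)$. Then some
$\OO$-equivalence takes $\Phi$ to a standard model and $P$ to $P_0$.
\end{Lemma}

\begin{proof}
We use repeatedly that $\GL_m(\OO)$ acts transitively on primitive vectors.
First move $\x$ to $(1,0,\ldots,0)^T$. If $n=2$ then $y(P)$ is integral and we
translate it to $0$. If $n=3$ then we make the linear form multiplying $x_1^2$
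a multiple of $z$. If $n=4$ then the coefficients of $x_1$ in $Q_1$ and $Q_2$
are two linear forms in $x_2,x_3,x_4$. We move a common zero to $(1:0:0)$, so
that they involve only $x$ and $z$. Next we change basis for the pencil to
remove $x_2^2$ from $Q_1$. Finally a substitution in $x$ and $z$ makes the
coefficient of $x_1$ in $Q_1$ a multiple of $z$.
\end{proof}

For a standard model of degree $4$ we put
\[ f=ML_1-\la zL_2,\qquad c=Mq_1-\la zq_2 . \]
In every degree we then have $f(1,0)=\mu p$ and $c(1,0)=\mu s$, and we define
the {\em projection} of a standard model $\Phi$ to be the model of degree $2$
\begin{equation}
\label{psi}
\Psi:\qquad y^2+fy=\la\beta\,zc .
\end{equation}

\begin{Lemma}
\label{lem:proj}
We have $\Delta(\Psi)=\Delta(\Phi)$. If $\Phi$ is non-singular then there is
a $K$-isomorphism $\CC_\Phi\cong\CC_\Psi$ taking $[nP_0-D_\Phi]$ to
$[2P_0-D_\Psi]$.
\end{Lemma}

\begin{proof}
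The first claim is a polynomial identity, so for both we may assume that
$\Phi$ is non-singular. Projection from $P_0$ lowers $n$ by one and replaces
$D_\Phi$ by $D_\Phi-P_0$, so it preserves $[nP_0-D_\Phi]$. By (c) it remains to
find the new model, and to check that $P_0$ and the differential are preserved.

\smallskip\noindent{\bf Case $n=4$.}
Since $P_0$ is smooth we have $\la\mu\ne0$, and the tangent line is $x=z=0$.
So projection maps $\CC_\Phi$ isomorphically onto the plane cubic
\[ U=\la zQ_2-MQ_1=\la\beta x_2^2z-x_2f-c \]
and sends $P_0$ to $(x_2:x:z)=(1:0:0)$. This cubic is standard and has the
same projection (\ref{psi}) as $\Phi$. The differentials agree since
$\partial U/\partial x_2=\partial(Q_1,Q_2)/\partial(x_1,x_2)$.

\smallskip\noindent{\bf Case $n=3$.}
Since $P_0$ is smooth we have $\beta\ne0$. Putting $y=\beta x_1z-f$ gives
$\beta zU=y^2+fy-\beta zc$. So $\CC_\Psi$ is birational to $\CC_\Phi$, and
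having arithmetic genus one it is isomorphic to $\CC_\Phi$. In the chart
$x_1=1$ the function $x$ has a simple zero at $P_0$, while $z$ and $y=c$
vanish there to orders at least $2$ and $3$. Hence $P_0$ maps to
$(x:z:y)=(1:0:0)$. The differentials agree since
$2y+f=\partial U/\partial x_1$.
\end{proof}

\subsection{A formula for the Tamagawa distance}

\begin{Theorem}
\label{thm:formula}
Let $\Phi$ be a non-singular model over $\OO$ and $P\in\CC_\Phi(K)$. Let
$\la,\mu,\beta,p,s$ be the parameters of a standard model as in
Lemma~\ref{lem:std}. Then
\[ \alpha(P)=v(\la^5\mu^4\beta^2)+\min\bigl(v(p),v(\la\beta s)\bigr). \]
\end{Theorem}

\begin{proof}
If we vary the coefficient $p$, keeping the $\OO$-equivalence fixed, then both
sides vary continuously. So we may assume $p\ne0$.

We claim that on the standard model $F_n(P_0)=(\la^5\mu^4\beta^2p)^2$. For
$n=2$ this is (\ref{FG2}). For $n=3$ the Hessian matrix at $P_0$ has
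anti-diagonal $2\beta,-2p,2\beta$ and zeros above it, so its determinant is
$8\beta^2p$. For $n=4$ we have
\[ A=\begin{pmatrix} 0&0&0&\la\\ 0&0&p&*\\ 0&p&*&*\\ \la&*&*&* \end{pmatrix},
\qquad
B=\begin{pmatrix} 0&0&\mu&*\\ 0&2\beta&*&*\\ \mu&*&*&*\\ {*}&*&*&*
\end{pmatrix}. \]
Thus $T_1(P_0)=-\frac12\la^2\adj(B)_{44}=\la^2\mu^2\beta$, and $T_2(P_0)=0$
because the lower right $2\times2$ block of $\adj(A)$ is zero. So
$F_4(P_0)=T_1^4\det A=(\la^2\mu^2\beta)^4\la^2p^2$, as claimed. By
Lemma~\ref{lem:cov} the first term in (\ref{split}) is
$2v(\la^5\mu^4\beta^2p)$.

By (b) and Lemmas~\ref{lem:weier} and~\ref{lem:proj}, the second term may be
computed using the point $P_0$ on $\Psi$. There (\ref{FG2}) gives
\[ \xi(\pi P_0)=\tau^2+f_1\tau-g_2\qquad\text{where}\qquad
\tau=g_1/f_0=\la\beta s/p . \]
Since $f_1,g_2\in\OO$, the second term is $2\min(0,v(\tau))$. Adding the two
terms proves the theorem.
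\end{proof}

\subsection{The common zeros of $F_n$ and $G_n$}

Let us call a point on a model over a field {\em exceptional} if it is
singular or lies on a geometric component of degree at most $n-2$. In
\cite{FS} the forms $F_n$ and $G_n$ are written with integer coefficients, so
that they have a meaning over every field. This is presupposed by the
statement of part (ii) below, and plays no other role here.

\begin{Theorem}
\label{thm:geom}
{\rm(i)} Let $\Phi$ be a non-singular model over $\OO$ and $P\in\CC_\Phi(K)$.
Then $\alpha(P)>0$ if and only if the reduction of $P$ is exceptional.\\
{\rm(ii)} Let $\Phi$ be any model over any field and $P\in\CC_\Phi$. Then
$F_n(P)=G_n(P)=0$ if and only if $P$ is exceptional.
\end{Theorem}

\begin{proof}
(i) By Theorem~\ref{thm:formula} we must show that on a standard model over
$k$ the point $P_0$ is exceptional if and only if $\la\mu\beta=0$ or $p=s=0$.

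\smallskip\noindent{\bf Case $n=2$.}
The point is singular if and only if $p=s=0$.

\smallskip\noindent{\bf Case $n=3$.}
The point is singular if and only if $\beta=0$. Otherwise its tangent line is
$z=0$, and this lies on the cubic if and only if $p=s=0$.

\smallskip\noindent{\bf Case $n=4$.}
The point is singular if and only if $\la\mu=0$. Otherwise its tangent line is
$x=z=0$. On this line $Q_1=0$ and $Q_2=\beta x_2^2$, so it is a component if
and only if $\beta=0$. Now let $\la\mu\beta\ne0$. Then $P_0$ lies on a conic
component if and only if some quadric in the pencil contains a plane through
$P_0$. Such a plane contains the tangent line, so the quadric must be $Q_1$
and the plane must be its tangent plane $z=0$. Finally $Q_1$ vanishes on $z=0$
if and only if $p=s=0$.

\smallskip\noindent
(ii) Choose $\OO$ so that $\Phi$ and $P$ are defined over its residue field,
and lift the co-ordinates of $P$ to $\OO$. The lifts of $\Phi$ passing through
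the lifted point are Zariski dense among all models through that point. So one
of them is non-singular, and we apply (i).
\end{proof}

\section{Height bounds}
\label{sec:ht}

\subsection{The discriminant of a standard model}

A polynomial lies in a monomial ideal if and only if each of its monomials
does. So membership of such an ideal can be tested over $\Q$, and for monomial
ideals in disjoint sets of variables the intersection equals the product.

\begin{Lemma}
\label{lem:quartic}
{\rm(i)} The discriminant of the generic model $y^2+fy=g$ lies in $II'$, where
$I=(g_0)+(f_0,g_1)^2$ and $I'=(g_4)+(f_2,g_3)^2$.\\
{\rm(ii)} Let $f$ and $g$ have coefficients in $L[t]$, where $L$ is a field of
characteristic $0$, and suppose $f$ has two distinct roots mod $t$. Then the
discriminant of $y^2+fy=tg$ is divisible by $t^2$. It is divisible by $t^3$ if
$f$ and $g$ have a common root mod $t$.
\end{Lemma}

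\begin{proof}
(i) The discriminant of a quartic $d_0x^4+d_1x^3z+\ldots$ lies in
$(d_0,d_1^2)$, since when $d_0=0$ it is $d_1^2$ times the discriminant of a
cubic. Taking $d_0=\frac14f_0^2+g_0$ and $d_1=\frac12f_0f_1+g_1$ gives
$\Delta\in I$. By symmetry $\Delta\in I'$.\\
(ii) After extending $L$ and making a substitution in $\GL_2(L)$ we have
$f\equiv xz\pmod t$, with the common root (if any) at $(1:0)$. For the model
$y^2+fy=tg$ the ideals $I$ and $I'$ then specialise into $(t)$. If there is a
common root then $I$ specialises into $(t^2)$.
\end{proof}

\begin{Proposition}
\label{prop:disc}
The discriminant of the generic standard model lies in the ideal
$\la^3\mu^2\beta^2(p,s)^2$. If $n=3$ then it also lies in $(p,\beta^3)$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:proj} we may work with $\Psi$. It has $g_0=0$, $f_0=\mu p$
and $g_1=\la\mu\beta s$, so $\Delta\in\mu^2(p,s)^2$ by
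Lemma~\ref{lem:quartic}(i). We now use Lemma~\ref{lem:quartic}(ii), with $t$
one of the generic coefficients and $L$ generated by the others.
\begin{itemize}
\item If $n=3$ or $4$ then $t=\beta$ gives $\beta^2\mid\Delta$.
\item If $n=4$ then $t=\la$ gives $\la^3\mid\Delta$, since $f\equiv ML_1$ and
$c\equiv Mq_1\pmod\la$.
\item If $n=3$ and we set $p=0$ then $t=\beta$ gives $\beta^3\mid\Delta$,
since $z$ divides both $f$ and $zc$. \qedhere
\end{itemize}
\end{proof}

\subsection{Bounds at the finite places}

\begin{Theorem}
\label{thm:bound}
Suppose $K$ is complete and $k$ is finite. Let $\Phi$ be a non-singular model
over $\OO$ with discriminant $\Delta$, and let
$A(\Phi)=\{\alpha(P):P\in\CC_\Phi(K)\}$. Then each $\alpha\in A(\Phi)$ is an
integer with
\[ 0\le\alpha\le\left\{\begin{array}{ll}
\tfrac12v(\Delta)&\text{if } n=2,\\[2pt]
v(\Delta)&\text{if } n=3,\\[2pt]
2v(\Delta)&\text{if } n=4.\end{array}\right. \]
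If $v(\Delta)=1$ then $A(\Phi)=\{0\}$.
\end{Theorem}

\begin{proof}
Theorem~\ref{thm:formula} shows that $\alpha$ is a non-negative integer.
Putting $m=\min(v(p),v(s))$, Proposition~\ref{prop:disc} gives
\begin{equation}
\label{vdelta}
v(\Delta)\ge3v(\la)+2v(\mu)+2v(\beta)+2m .
\end{equation}
If $n=2$ then $\alpha=m\le\frac12v(\Delta)$. If $n=3$ then by the same
proposition each monomial of $\Delta$ is divisible by $\beta^2p$ or
$\beta^3s$, and so $\alpha=\min(v(\beta^2p),v(\beta^3s))\le v(\Delta)$. If
$n=4$ then
\[ \alpha\le6v(\la)+4v(\mu)+3v(\beta)+m\le2v(\Delta). \]
It is also clear from (\ref{vdelta}) that $\alpha>0$ forces $v(\Delta)\ge2$.
So if $v(\Delta)=1$ then $A(\Phi)\subset\{0\}$, and the next lemma gives
equality.
\end{proof}

\begin{Lemma}
\label{lem:sol}
With $K$ and $\Phi$ as above, if $v(\Delta)=1$ then
$\CC_\Phi(K)\ne\emptyset$.
\end{Lemma}

\begin{proof}
We have just seen that $\alpha>0$ forces $v(\Delta)\ge2$. So by
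Theorem~\ref{thm:geom}(i), any integral model having a $K$-point with
exceptional reduction has discriminant divisible by $\varpi^2$.

Let $\Gamma$ be the reduction of $\CC_\Phi$. We first show that $\Gamma$ is a
geometrically integral curve, and for this we are free to make unramified
extensions of $K$. Suppose $\Gamma$ has two exceptional points. By an
$\OO$-equivalence we move them to $(1:0:\ldots:0)$ and $(0:\ldots:0:1)$, with
$y=0$ if $n=2$. (In that case they have different images in $\PP^1$, since a
singular point is alone in its fibre.) The terms of $\Phi$ that are pure
powers of $x_1$, respectively $x_n$, then have the form $\varpi\Phi_1$,
respectively $\varpi\Phi_2$, with $\Phi_1$ and $\Phi_2$ integral. By Taylor
expansion we have, modulo $\varpi^2$,
\[ \Delta(\Phi)\equiv\Delta(\Phi-\varpi\Phi_1)+\Delta(\Phi-\varpi\Phi_2)
-\Delta(\Phi-\varpi\Phi_1-\varpi\Phi_2). \]
Each model on the right passes through a co-ordinate point with exceptional
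reduction. So $\varpi^2\mid\Delta(\Phi)$, a contradiction.

Thus $\Gamma$ has at most one exceptional point. It is therefore a reduced
curve, of arithmetic genus one, with no component of degree at most $n-2$. For
$n=3,4$ this makes it irreducible. If $n=2$ and $\Gamma$ were reducible then a
translation of $y$ would give $g\equiv0\pmod\varpi$. But by
Lemma~\ref{lem:quartic}(ii) the discriminant of the generic model $y^2+fy=tg$
is divisible by $t^2$, so this again gives $\varpi^2\mid\Delta(\Phi)$.

We return to the original field. Since $\varpi\mid\Delta$ the curve $\Gamma$
is singular. So its normalisation has genus $0$, with at most two points above
the singularity. As $k$ is finite the normalisation has $\#k+1\ge3$ rational
points. Hence $\Gamma$ has a smooth $k$-point, which lifts by Hensel's lemma.
\end{proof}

\subsection{Global bounds}

Now let $K$ be a number field, with absolute values $|\cdot|_v$ normalised to
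satisfy the product formula. Let $\Phi$ be a non-singular model over $K$. We
write $h$ and $h_E$ for the logarithmic heights given by
$\CC_\Phi\to\PP^{n-1}$ and $\xi:E_\Phi\to\PP^1$. For each place $v$ with
$\CC_\Phi(K_v)\ne\emptyset$, let $\delta_v$ and $\eps_v$ be the supremum and
infimum on $\CC_\Phi(K_v)$ of
\[ \rho_v(P)=\frac{\max(|F_n(\x)|_v,|G_n(\x)|_v)}
{\max(|x_1|_v,\ldots,|x_n|_v)^{2n}} . \]

\begin{Theorem}
\label{thm:heights}
With this notation the following hold.
\begin{enumerate}
\item We have $0<\eps_v\le\delta_v<\infty$.
\item If $v$ is finite and $\Phi$ is $v$-integral then
$|\Delta|_v^{\lfloor n^2/4\rfloor}\le\eps_v\le\delta_v\le1$.
\item If $v$ is finite and $\Phi$ has good reduction at $v$ then
$\eps_v=\delta_v=1$.
\item Every $P\in\CC_\Phi(K)$ satisfies
\[ -\sum_v\log\delta_v\le2n\,h(P)-h_E(\pi P)\le-\sum_v\log\eps_v . \]
\end{enumerate}
\end{Theorem}

\begin{proof}
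The forms $F_n$ and $G_n$ each have $2n^2$ zeros on $\CC_\Phi$, and their
ratio $\xi\circ\pi$ has degree $2n^2$. So they have no zero in common, and
$\rho_v$ is a positive continuous function on a compact set. This proves (i).
In (ii) we have $\rho_v(P)=|\varpi|_v^{2\alpha(P)}$, so the inequalities are
those of Theorem~\ref{thm:bound}. Part (iii) is the case $|\Delta|_v=1$.
Finally $h_E(\pi P)-2n\,h(P)=\sum_v\log\rho_v(P)$ by the definition of the
heights. This gives (iv), the sums being finite by (i) and (iii).
\end{proof}

\section{Examples}
\label{sec:ex}

\begin{Example}
The bounds in Theorem~\ref{thm:bound} are attained in every residue
characteristic. Let $0\ne t\in\varpi\OO$ and consider the following standard
models.
\[ \renewcommand{\arraystretch}{1.3}
\begin{array}{c@{\qquad}l@{\qquad}cc}
n&\text{model}&\alpha(P_0)&v(\Delta)\\ \hline
2&y^2+xzy=z(tx^3+z^3)&v(t)&2v(t)\\
3&tx_1^2z-x_1xz-x^3-z^3&3v(t)&3v(t)\\
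4&x_1z+x^2,\ \ tx_1x+x_2^2-x_2x-z^2&4v(t)&2v(t)
\end{array} \]
The values of $\alpha(P_0)$ are read off from Theorem~\ref{thm:formula}. The
projections are $y^2+xzy=z(bx^3+ez^3)$ with $(b,e)=(t,1)$, $(t,t)$, $(t,1)$,
and such a model has discriminant $-b^2e(1+432b^2e)$.
\end{Example}

\begin{Example}
As a check we take the point $P=(1:0:0:0)$ on the $4$-covering $R_1=R_2=0$ in
\cite[Section 5.2]{FS}, where
\begin{align*}
R_1&=x_1x_2+x_1x_3+3x_1x_4+x_2x_3-4x_2x_4+x_3^2+6x_3x_4+2x_4^2,\\
R_2&=3x_1x_3+3x_1x_4-x_2^2+x_2x_3-9x_3^2+4x_3x_4+x_4^2 .
\end{align*}
The unimodular substitution
\[ (x_2,x_3,x_4)\leftarrow(-2x_2+5x-2z,\,-x_2-2x+z,\,x_2) \]
makes $(2R_1+R_2,R_1)$ standard, with
$(\la,\mu,\beta,p,s)=(1,3,7,-83,-83)$. So at every prime
$\alpha(P)=v(3^4\cdot7^2\cdot83)$. This agrees with the distances $4$, $2$,
$1$ at the primes $3$, $7$, $83$ tabulated in \cite{FS}.
\end{Example}

\end{document}
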